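\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{Cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The sharp charge threshold for elastic drops in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume constrained minimization of the sum of the Willmore energy and a Riesz interaction energy of order $\alpha\in(0,3)$, a model for uniformly charged elastic drops due to Goldman, Novaga and R\"oger. For Coulomb repulsion we solve the problem completely: balls are the only minimizers up to an explicit critical charge, and above it no minimizer exists. The same holds for all $\alpha\in(0,1]\cup[2,3)$. The result follows from a sharp lower bound for the Riesz energy of a set in terms of its volume and its Willmore energy. For $\alpha\in(1,2)$ we prove minimality of the ball and non-existence with explicit but non-matching thresholds.
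\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic question about a charged drop is what becomes of the ball as the charge grows. For Gamow's model, where a Riesz repulsion competes with the perimeter, it had been known for some time that balls are optimal for small charge and that Coulomb minimizers cease to exist for large charge \cite{KM,FKN}. Chodosh and Gianocca \cite{CG} recently showed that in $\R^3$ there is nothing in between. Deng and Luo \cite{DL} extended this to all Riesz exponents, partly by numerical estimates. This paper treats the same question when the drop is held together by bending stiffness.

Goldman, Novaga and R\"oger \cite{GNR} introduced the functional $\lambda P+W+QV_\alpha$. For $E\subset\R^3$, here $P(E)$ is the perimeter and
\[
W(E)=\frac14\int_{\partial E}H^2\,d\mathcal H^2,\qquad
V_\alpha(E)=\int_{E\times E}\frac{dx\,dy}{|x-y|^{3-\alpha}},\quad \alpha\in(0,3),
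\]
where $H$ is the sum of the principal curvatures. Their main problem in three dimensions is the case $\lambda=0$. Using a compactness argument and the rigidity estimate of \cite{DM}, they proved that for $\alpha\in(1,3)$ balls are the only minimizers if $Q$ lies below a non-explicit constant. They left open the range $\alpha\le1$ and, for every $\alpha$, whether minimizers exist for large $Q$. A small charge result for conducting drops with Willmore energy was obtained later in \cite{GNRu}.

The way in which such a drop disperses is not fission. A large thin spherical shell has Willmore energy $8\pi$ and almost no interaction energy. Moreover, there are connected surfaces with arbitrarily degenerate isoperimetric ratio and Willmore energy strictly below $8\pi$ \cite{Sch}. One has to decide whether any of these, or any intermediate shape, can beat both the ball and the shell.

\subsection*{Setting and main results}
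Let $\M(|B_1|)$ be the class of bounded open sets $E\subset\R^3$ with $|E|=|B_1|$ whose boundary is $W^{2,2}$-regular, that is, locally the graph of a Lipschitz function of class $W^{2,2}$. There is no restriction on the topology. For $Q>0$ we consider
\begin{equation}\label{problem}
\inf_{\M(|B_1|)}\F_Q,\qquad \F_Q=W+QV_\alpha .
\end{equation}
The ball has energy $8\pi$ exactly when $Q$ equals
\[
Q_\alpha=\frac{4\pi}{V_\alpha(B_1)}=\frac{\alpha(\alpha+1)(\alpha+3)}{2^{\alpha+2}\pi}.
\]
In the Coulomb case $\alpha=2$ this is $15/(8\pi)$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]\cup[2,3)$. If $Q\le Q_\alpha$, balls are the only minimizers of \eqref{problem}. If $Q>Q_\alpha$, the infimum equals $8\pi$ and is not attained.
\end{theorem}

Behind this dichotomy is a converse to the Riesz rearrangement inequality $V_\alpha(E)\le V_\alpha(B_1)$.

\begin{theorem}\label{thm:ineq}
Let $\alpha\in(0,1]\cup[2,3)$. For every $E\in\M(|B_1|)$,
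\begin{equation}\label{ineq}
\frac{W(E)}{W(B_1)}+\frac{V_\alpha(E)}{V_\alpha(B_1)}\ge2,
\end{equation}
with equality only for balls.
\end{theorem}

Inequality \eqref{ineq} is sharp at both ends, since thin shells give equality in the limit. We expect it to hold for $\alpha\in(1,2)$ too, but we have not been able to prove this. In that range we obtain the following.

\begin{theorem}\label{thm:rest}
Let $\alpha\in(1,2)$. If $Q\le\frac67Q_\alpha$, balls are the only minimizers of \eqref{problem}. If $Q\ge3Q_\alpha$, the infimum equals $8\pi$ and is not attained.
\end{theorem}

In particular, the two questions from \cite{GNR} recalled above are answered for all exponents.

The proofs start from the reverse isoperimetric inequality
\begin{equation}\label{reverse}
W(E)\ge8\pi-4\pi\,\frac{P(B_1)}{P(E)}\qquad\text{for }E\in\M(|B_1|).
\end{equation}
Bounds of this type with unspecified constants are due to R\"oger and Sch\"atzle \cite{RS} near $4\pi$, and to \cite[Proposition 4.3]{GNR} and Blatt \cite{Bl} up to $8\pi$. We need the exact constants and also a remainder term. Both come from averaging Simon's monotonicity identity over triples of boundary points.

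We then convert information on area and bending into information on the distance between two random points of $E$. For this we use three recent results, stated below where they are needed: Topping's mean width estimate \cite{To}, an overlap estimate of Deng and Luo \cite{DL}, and the capacitary inequality of Chodosh and Gianocca \cite{CG}. The numerical part of \cite{DL} is not used.

\subsection*{Outline and notation}
Section \ref{sec:rev} contains the proof of \eqref{reverse}. In Section \ref{sec:dist} we collect estimates on the distribution of distances. Section \ref{sec:coul} treats the Coulomb case, from which the other exponents are deduced in Section \ref{sec:other}. The main theorems are proved in Section \ref{sec:end}.

For $E\in\M(|B_1|)$ we write $\Sigma=\partial E$, $\nu$ for the outer normal, $h=H/2$ (positive on spheres), and
\[
p=\frac{P(E)}{4\pi},\qquad w=\frac{W(E)}{4\pi},\qquad \eps=w-1,\qquad \tau=2-w=1-\eps,\qquad v_\alpha=\frac{V_\alpha(E)}{V_\alpha(B_1)}.
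\]
Thus \eqref{ineq} reads $v_\alpha\ge\tau$ and \eqref{reverse} reads $p\tau\le1$. The symbol $\E$ denotes the average over independent points distributed uniformly on $\Sigma$. We write $\av{f(r)}$ for the average of $f(|x-z|)$ over $E\times E$.

Every $E\in\M(|B_1|)$ can be approximated by smooth sets of the same volume, in measure and in Hausdorff distance, with convergence of $P$ and $W$ (see \cite{An}). Inequality \eqref{reverse} and Lemmas \ref{lem:hull}, \ref{lem:sat} and \ref{lem:cap} pass to the limit, so we prove them for smooth sets.

\section{Controlling the isoperimetric deficit by the Willmore deficit}\label{sec:rev}

In this section $E\in\M(|B_1|)$ is smooth. For $x\ne y$ in $\Sigma$ let
\[
k(x,y)=\frac{2\,\nu(x)\cdot(x-y)}{|x-y|^2}.
\]
This is the curvature of the sphere through $y$ which is tangent to $\Sigma$ at $x$, and it is a bounded function. The first identity below is the monotonicity identity of Simon \cite{Si}, closely related to \cite{LY}.

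\begin{lemma}\label{lem:id}
For every $y\in\Sigma$,
\[
\int_\Sigma\big(h(x)-k(x,y)\big)^2d\mathcal H^2(x)=W(E)-4\pi,\qquad
\int_\Sigma k(x,y)k(y,x)\,d\mathcal H^2(x)=4\pi .
\]
\end{lemma}

\begin{proof}
The field $(x-y)/|x-y|^2$ has tangential divergence $k^2/2$. The first variation formula on $\Sigma\setminus B_\delta(y)$ gives, as $\delta\to0$, that $\frac12\int k^2=\int hk-2\pi$. This is the first identity.

Next, $k(x,y)k(y,x)$ is the normal component of the field $4\,(\nu(y)\cdot(y-x))\,(x-y)/|x-y|^4$, which is divergence free for $x\neq y$. Its flux through $E\cap\partial B_\delta(y)$ tends to $4\int_{S^2}(\nu(y)\cdot\omega)_+=4\pi$.
\end{proof}

In particular, each component of $\Sigma$ has Willmore energy at least $4\pi$. So $w\ge1$, and $\Sigma$ is connected if $w<2$.

For $y\in\Sigma$ and $\rho>0$ let $\theta_y(\rho)$ be the fraction of $\partial B_\rho(y)$ lying in $E$. For the unit ball this is $\theta_B(\rho)=\frac14(2-\rho)_+$. Put $\xi_y=\theta_y-\theta_B$. The volume constraint and a direct expansion give
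\begin{equation}\label{xi}
\int_0^\infty\xi_y\,\rho^2d\rho=0,\qquad
\theta_y(1-\theta_y)=\theta_B(1-\theta_B)+\min\{\tfrac\rho2,1\}\,\xi_y-\xi_y^2 .
\end{equation}
We measure the deviation of $E$ from a ball by
\[
Y_1=4\,\E\int_0^\infty\xi_y^2\,\rho\,d\rho,\qquad Y_2=2\,\E\int_2^\infty\theta_y\,\rho(\rho-2)\,d\rho .
\]

\begin{theorem}\label{thm:rev}
For every smooth $E\in\M(|B_1|)$ we have $p\tau\le1-Y_1-Y_2$.
\end{theorem}

\begin{proof}
\step{1} We symmetrize over triples, as Melnikov \cite{Me} did for the Cauchy kernel. For $x,y,z\in\Sigma$ set
\[
a_x=k(x,y)-k(x,z),\qquad a_y=k(y,z)-k(y,x),\qquad a_z=k(z,x)-k(z,y).
\]
For fixed $x$, the average of $a_x^2$ is twice the variance of $k(x,\cdot)$. Hence Lemma \ref{lem:id} gives
\[
\E a_x^2\le2\,\E\big(h(x)-k(x,y)\big)^2=\frac{2\eps}p .
\]
By cyclic symmetry, $0\le\E(a_x+a_y+a_z)^2=3\,\E a_x^2+6\,\E a_xa_z$. Therefore $-\E a_xa_z\le\eps/p$. Now $-a_xa_z=k(x,z)k(z,x)-G$, where
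\[
G=k(x,y)k(z,x)+k(z,y)k(x,z)-k(x,y)k(z,y),
\]
and $\E\,k(x,z)k(z,x)=1/p$ by Lemma \ref{lem:id}. We obtain
\begin{equation}\label{L}
p\tau\le\E L(y),\qquad L(y)=\frac1{16\pi^2}\int_{\Sigma\times\Sigma}G\,d\mathcal H^2(x)\,d\mathcal H^2(z).
\end{equation}

\step{2} We write $L(y)$ as a volume integral. Translate so that $y=0$, and let $X=|x|^2$, $Z=|z|^2$, $T=|x-z|^2$. In $k(x,z)$ and $k(z,x)$ replace the denominator $T$ by $T+\eta$, where $\eta>0$. We have
\[
\dive\frac xX=\frac1X,\qquad \dive_z\frac{z-x}{T+\eta}=\phi(T),\quad\text{where }\phi(T)=\frac{T+3\eta}{(T+\eta)^2}.
\]
Apply the divergence theorem in $x$ and in $z$, and use $2x\cdot(x-z)=X+T-Z$. The regularized integral of $G$ becomes
\[
4\int_{E\times E}\frac{(X+Z)(\phi+T\phi')-(X-Z)^2\phi'-1}{XZ}\,dx\,dz .
\]
Here $\phi+T\phi'=\eta(3\eta-T)/(T+\eta)^3$ is bounded in absolute value by $3/T$ and tends to zero with $\eta$. Also $-\phi'=(T+5\eta)/(T+\eta)^3$ is bounded by $5/T^2$ and tends to $1/T^2$. Since $(X-Z)^2\le2T(X+Z)$ and $(X+Z)/(XZT)$ is integrable on $E\times E$, dominated convergence gives
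\[
L(y)=\frac1{4\pi^2}\int_{E\times E}\Big(\frac{(X-Z)^2}{T^2}-1\Big)\frac{dx\,dz}{XZ}.
\]
In polar coordinates, with $E_\rho=\{\omega\in S^2:\rho\omega\in E\}$ and $\sigma=\log(\rho/\rho')$, this reads
\begin{equation}\label{polar}
\begin{gathered}
L(y)=2\int_0^\infty\!\!\int_0^\rho\Gamma(\rho,\rho')\,d\rho'd\rho,\\
\Gamma=\frac1{4\pi^2}\int_{E_\rho\times E_{\rho'}}\Big(\frac{\sinh^2\sigma}{(\cosh\sigma-\omega\cdot\omega')^2}-1\Big)d\omega\,d\omega' .
\end{gathered}
\end{equation}

\step{3} We estimate $\Gamma$ for $\rho'<\rho$. The kernel is increasing in $\omega\cdot\omega'$. By the rearrangement inequality on the sphere \cite{BT}, $\Gamma$ does not decrease when $E_\rho$ and $E_{\rho'}$ are replaced by concentric caps $\{\omega_3>c\}$ and $\{\omega_3>c'\}$ of the same areas. Here $c=1-2\theta_y(\rho)$ and $c'=1-2\theta_y(\rho')$. Put
\[
S=(\cosh\sigma-cc')^2-(1-c^2)(1-c'^2)=(c\cosh\sigma-c')^2+(1-c^2)\sinh^2\sigma .
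\]
For such caps the integral equals $\cosh\sigma-cc'-\sqrt S$. Indeed, this expression vanishes for $c=1$ and for $c'=1$. Its mixed derivative in $c,c'$ is $\sinh^2\sigma\,(\cosh\sigma-cc')S^{-3/2}-1$, which is the average of the integrand over the azimuth.

By the Cauchy--Schwarz inequality, $\sqrt S\ge c\,(c\cosh\sigma-c')+(1-c^2)\sinh\sigma$. Consequently
\[
\Gamma(\rho,\rho')\le(1-c^2)e^{-\sigma}=4\,\theta_y(\rho)\big(1-\theta_y(\rho)\big)\frac{\rho'}\rho .
\]

\step{4} We insert this in \eqref{polar} and use \eqref{xi} together with $4\int\theta_B(1-\theta_B)\rho\,d\rho=1$. This gives
\[
L(y)\le4\int_0^\infty\theta_y(1-\theta_y)\rho\,d\rho=1-4\int_0^\infty\xi_y^2\rho\,d\rho-2\int_2^\infty\theta_y\,\rho(\rho-2)\,d\rho .
\]
The claim now follows from \eqref{L}.
\end{proof}

This proves \eqref{reverse}. By the isoperimetric inequality, $w=1$ only for balls. Moreover,
\begin{equation}\label{pbound}
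p\le\frac1\tau,\qquad p-1\le\frac\eps\tau,\qquad pw\le\frac{1+\eps}{1-\eps}\qquad\text{if }w<2 .
\end{equation}

\section{The distribution of distances}\label{sec:dist}

\subsection{Short distances}
Let $g_E(r)$ be the mean of $|E\cap(E+r\omega)|/|E|$ over $\omega\in S^2$. The distance between two independent uniform points of $E$ has density $3r^2g_E(r)$. For $s<3$ we set
\[
m(s)=\av{r^{-s}}_{B_1}=\frac{72\cdot2^{-s}}{(3-s)(4-s)(6-s)} .
\]
Thus $\av{r^{-s}}=m(s)\,v_{3-s}$, and $m$ is log-convex with $m(0)=1$, $m(1)=\frac65$, $m(2)=\frac94$.

We use two lower bounds, valid for all sets of finite perimeter and volume $|B_1|$:
\begin{equation}\label{g}
g_E(r)\ge\big(1-\tfrac34pr\big)_+\quad(r\geq 0),\qquad g_E(r)\ge g_{B_1}(r)-\tfrac34(p-1)r\quad(0\le r\le2).
\end{equation}
The first is the standard translation estimate in $BV$. The second is due to Deng and Luo \cite[Lemma 2.5]{DL}. Define
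\[
D(\rho)=3\int_0^\rho(g_{B_1}-g_E)\,r^2dr,\qquad \D(s)=\int_0^\infty\rho^{-s-1}D(\rho)\,d\rho .
\]
By the Riesz rearrangement inequality $D\ge0$, and $D$ is non-increasing for $\rho\ge2$. Hence \eqref{g} gives
\begin{equation}\label{D}
0\le D(\rho)\le\tfrac9{16}(p-1)\rho^4\qquad\text{for all }\rho>0 .
\end{equation}
In particular $\D$ is log-convex, by H\"older's inequality. Integration by parts gives, for $0<s<3$,
\begin{equation}\label{DD}
\begin{gathered}
1-v_{3-s}=\frac s{m(s)}\D(s),\qquad \D(-2)=\tfrac12\big(\av{r^2}-\tfrac65\big),\\
\D(0)=\av{\log r}-\log2+\tfrac34 .
\end{gathered}
\end{equation}

\subsection{Long distances}
Topping \cite[Theorem 1.4]{To} proved that the convex hull of a smooth closed connected embedded surface $\Sigma$ has mean width at most $\frac1{2\pi}\int_\Sigma|h|$ (see also \cite{Mi}). We draw the following consequences.

\begin{lemma}\label{lem:hull}
Let $E\in\M(|B_1|)$ with $w<2$, and put $R=\sqrt{pw}$. Then
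\[
\diam(E)\le4R,\qquad \av{\log r}\le1+\log\frac R2,\qquad \av{r^2}\le\frac65R^5 .
\]
\end{lemma}

\begin{proof}
The surface $\Sigma$ is connected. By Topping's estimate and the Cauchy--Schwarz inequality, the convex hull $K$ of $E$ has mean width at most $2R$. A segment of length $d$ has mean width $d/2$, which gives the first claim.

For the second claim we use $\log|x-z|=1+\fint_{S^2}\log|(x-z)\cdot e|\,de$. An interval of length $b$ has logarithmic capacity $b/4$. So the average of $\log|(x-z)\cdot e|$ over $E\times E$ is at most $\log(b(e)/4)$, where $b(e)$ is the width of $K$ in the direction $e$. We conclude by Jensen's inequality.

For the third claim let $I(K)=\min_c\int_K|x-c|^2dx$, so that $\av{r^2}=2I(E)/|E|\le2I(K)/|E|$. Hadwiger \cite{Ha} showed that $I^{1/5}$ is concave under Minkowski addition. Suitable Minkowski averages of rotated copies of $K$ converge to the ball of the same mean width \cite[Section 3.3]{Sc}. Hence $I(K)\le I(B_R)=\frac{4\pi}5R^5$.

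We recall the proof of the concavity for convenience. Let $I_e(K)=\min_c\int_K(x\cdot e-c)^2dx$ for $e\in S^2$, and let $K_0,K_1$ be convex bodies. Given $c$, choose $c_0+c_1=c$ by continuity so that the half-space $\{x\cdot e>c_j\}$ carries the same fraction of $\int_{K_j}(x\cdot e-c_j)^2$ for $j=0,1$. The integral $\int_{K_j}(x\cdot e-c_j)_+^2$ is the volume of the convex set
\[
\{(x,a,b)\in K_j\times\R^2:0\le a,b\le x\cdot e-c_j\},
\]
and similarly for the negative part. Applying the Brunn--Minkowski inequality in $\R^5$ to both parts gives $I_e(K_0+K_1)^{1/5}\ge I_e(K_0)^{1/5}+I_e(K_1)^{1/5}$. Finally, the quadratic form $e\mapsto I_e(K_0)/I(K_0)-I_e(K_1)/I(K_1)$ is trace free, so it vanishes on some orthonormal basis. Summing the fifth powers of the inequalities over this basis gives the same inequality for $I$.
\end{proof}

\section{The Coulomb case}\label{sec:coul}

In this section $\alpha=2$ and $v=v_2=\frac56\av{1/r}$. We prove three lower bounds for $v$, which together cover all values of $p$ and $w$ allowed by \eqref{pbound}.

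\subsection{Sets with small perimeter}
Trading the Riesz deficit against the perimeter and the moment of inertia is an idea from \cite[Lemma 2.6]{DL}. Here the moment of inertia is controlled by the Willmore energy.

\begin{lemma}\label{lem:small}
If $w<2$, then $(1-v)^2\le\frac5{32}(p-1)\big((pw)^{5/2}-1\big)$.
\end{lemma}

\begin{proof}
For $b>0$ we have $\rho^{-2}\le(\rho^{-2}-\rho/b^3)_++\rho/b^3$. By \eqref{D}, \eqref{DD} and Lemma \ref{lem:hull},
\[
\tfrac65(1-v)=\D(1)\le\tfrac3{32}(p-1)\,b^3+\tfrac35\big((pw)^{5/2}-1\big)b^{-3}.
\]
It remains to optimize in $b$.
\end{proof}

\subsection{Sets which almost saturate the reverse isoperimetric inequality}
Here we use the remainder in Theorem \ref{thm:rev}.

\begin{lemma}\label{lem:sat}
If $pw<\frac{25}{16}$ and $0<\delta\le0.1$, then
\[
1-v\le0.366\,(p-1)+p\Big(0.43\,\frac{1-p\tau}\delta+0.094\,\delta\Big).
\]
\end{lemma}

\begin{proof}
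Since $p\ge1$ we have $w<2$, and Lemma \ref{lem:hull} gives $\diam(E)<5$. For $y\in\Sigma$ let
\[
\mu_y(\rho)=\fint_{S^2}(\omega\cdot\nu(y))\,\mathbf 1_E(y-\rho\omega)\,d\omega .
\]
Among sets of directions of given area, a cap around $\nu(y)$ maximizes this integral. So $\mu_y\le\theta_y(1-\theta_y)$, with equality for the ball. This observation is also used in \cite{DL}.

The divergence theorem, applied to the fields $|x-z|^{j-3}(x-z)$ for $z\in E$, gives
\[
9p\,\E\int_0^\infty\rho^j\mu_y\,d\rho=
\begin{cases}3&\text{for }j=0,\\ j\,\av{r^{j-3}}&\text{for }j=2,3.\end{cases}
\]
Let
\[
\psi(\rho)=\tfrac8{27}-\tfrac12\rho^2+\tfrac14\rho^3=\tfrac14\big(\rho-\tfrac43\big)^2\big(\rho+\tfrac23\big)\ge0 .
\]
Then
\[
\tfrac65v=\tfrac{59}{36}-9p\,\E\int_0^\infty\psi\,\mu_y\,d\rho\ge\tfrac{59}{36}-9p\,\E\int_0^\infty\psi\,\theta_y(1-\theta_y)\,d\rho .
\]
For the ball this is an equality, so $9\int\psi\,\theta_B(1-\theta_B)\,d\rho=\frac{79}{180}$. We expand by \eqref{xi}, drop the term $-\psi\xi_y^2$, and subtract $\frac2{27}\int\xi_y\rho^2d\rho=0$. This yields
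\[
1-v\le\tfrac{79}{216}(p-1)+\tfrac{15}2\,p\,\E\Big[\int_0^2\big(\tfrac12\psi-\tfrac2{27}\rho\big)\xi_y\,\rho\,d\rho+\int_2^5\big(\psi-\tfrac2{27}\rho^2\big)\theta_y\,d\rho\Big].
\]
We compute $\int_0^2\psi^2\rho=0.03378\ldots$ and $\int_0^2\psi\rho^2=0.25679\ldots$, whence $\int_0^2(\frac12\psi-\frac2{27}\rho)^2\rho<0.0114$. On $[2,5]$,
\[
\psi-\tfrac2{27}\rho^2=\rho(\rho-2)\big(\tfrac\rho4-\tfrac2{27}-\tfrac4{27\rho}\big)\le1.1463\,\rho(\rho-2).
\]
With the Cauchy--Schwarz inequality we obtain
\[
1-v\le0.366\,(p-1)+p\big(0.401\sqrt{Y_1}+4.3\,Y_2\big).
\]
Finally, $0.401\sqrt{Y_1}\le0.43\,Y_1/\delta+0.094\,\delta$ and $4.3\le0.43/\delta$, while $Y_1+Y_2\le1-p\tau$ by Theorem \ref{thm:rev}.
\end{proof}

\subsection{Sets far from the ball}
Let $E$ be smooth with connected boundary. Let $u$ be its capacitary potential, which equals $1$ on $E$, is harmonic outside and vanishes at infinity. We normalize the capacity by
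\[
\capa=\frac1{4\pi}\int_{\R^3}|\nabla u|^2=\frac1{4\pi}\int_\Sigma|\nabla u| .
\]
Chodosh and Gianocca \cite[Lemma 2.1]{CG}, refining \cite{AM}, proved that
\begin{equation}\label{CG}
\int_\Sigma H|\nabla u|\ge4\int_\Sigma|\nabla u|^2-8\pi .
\end{equation}
Their proof uses only that $\overline E$ and its complement are connected. We combine \eqref{CG} with P\'olya's method of interior parallels \cite{Po}.

\begin{lemma}\label{lem:cap}
If $w<2$, then
\begin{gather}
v\ge1.718-0.659\,p-0.084\,w,\label{lin1}\\
v\ge1.429-0.4237\,p-0.0823\,w,\label{lin2}\\
v\ge\frac5{2+3p+w},\qquad \av{1/r}\ge\frac{0.87}{\sqrt p}.\label{far}
\end{gather}
\end{lemma}

\begin{proof}
\step{1} Let $M=\frac1{4\pi}\int_\Sigma h$, so that $M\le\sqrt{pw}\le\frac12(p+w)$. For $\gamma>0$, inequality \eqref{CG} gives
\begin{equation}\label{capbound}
\gamma\capa\le1+\frac1{4\pi}\int_\Sigma\big((\gamma+h)|\nabla u|-2|\nabla u|^2\big)\le\frac{8+w+2\gamma M+\gamma^2p}8 .
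\end{equation}

\step{2} Let $d$ be the distance to $\Sigma$. For $t>0$ and $\kappa\ge0$ define $\Psi=\frac\kappa2\big(t^2-(t-d)_+^2\big)$ in $E$ and $\Psi=0$ outside. We insert $\varphi=|E|u/\capa+4\pi\Psi$ in the Dirichlet principle
\[
V_2(E)\ge2\int_E\varphi-\frac1{4\pi}\int_{\R^3}|\nabla\varphi|^2 .
\]
Since $\nabla u\cdot\nabla\Psi=0$, this gives
\[
V_2(E)\ge\frac{|E|^2}{\capa}+4\pi\Big(\kappa t^2|E|-\kappa(1+\kappa)\int_E(t-d)_+^2\Big).
\]
Every point of $E$ has the form $y-\rho\nu(y)$, where $y$ is a nearest boundary point. There both factors of the Jacobian $(1-\rho k_1)(1-\rho k_2)$ are non-negative, $k_1$ and $k_2$ being the principal curvatures. So the Jacobian is at most $(1-\rho h)^2$, and
\[
\int_E(t-d)_+^2\le\int_\Sigma\int_0^t(t-\rho)^2(1-\rho h)^2d\rho\,d\mathcal H^2=\frac{4\pi t^3}{30}\big(10p-5tM+t^2w\big).
\]
Dividing by $V_2(B_1)=\frac65|E|^2$, we arrive at
\begin{equation}\label{web}
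v\ge\frac5{6\capa}+\frac52\kappa t^2-\frac{\kappa(1+\kappa)t^3}4\big(10p-5tM+t^2w\big).
\end{equation}

\step{3} Take $\kappa=0$. The choice $\gamma=3$ in \eqref{capbound} gives the first inequality in \eqref{far}. The choice $\gamma=\sqrt{(8+w)/p}$ gives $\capa\le\frac14(\sqrt2+\sqrt{10})\sqrt p$, and with it the second.

For \eqref{lin1} and \eqref{lin2} we take $\gamma=3$ again and bound $1/\capa$ by a tangent line. For every $n>0$,
\[
\frac5{6\capa}\ge\frac{40}n-\frac{20}{n^2}\,(8+w+6M+9p).
\]
We use this in \eqref{web} with $(n,t,\kappa)=(26,\frac12,\frac23)$ and with $(n,t,\kappa)=(29,\frac25,\frac35)$. In both cases the total coefficient $-120/n^2+\frac54\kappa(1+\kappa)t^4$ of $M$ is negative. We may therefore replace $M$ by $\frac12(p+w)$, which gives
\begin{align*}
v&\ge\tfrac{20}{13}-\tfrac{20}{169}(2+3p+w)+\tfrac5{12}-\tfrac5{144}(8.75\,p-w),\\
v&\ge\tfrac{40}{29}-\tfrac{80}{841}(2+3p+w)+0.24-0.01536\,(9p-0.84\,w).
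\end{align*}
Rounding the coefficients yields \eqref{lin1} and \eqref{lin2}.
\end{proof}

\subsection{The sharp inequality}

\begin{proposition}\label{prop:coul}
If $E\in\M(|B_1|)$ and $1<w<2$, then $v_2>\tau$.
\end{proposition}

\begin{proof}
Equivalently, we show that $1-v<\eps$. We use \eqref{pbound} throughout and put $\delta=\min\{\eps,0.1\}$.

\step{1} Let $\eps\le0.2$ and $p\tau\ge1-\delta^2$. Then $pw\le1.5$, and Lemma \ref{lem:sat} gives
\[
1-v\le\frac{0.366\,\eps+0.524\,\delta}{1-\eps}.
\]
For $\eps\le0.1$ this is at most $0.89\,\eps/0.9<\eps$. For $0.1\le\eps\le0.2$ it is less than $\eps$ because $\eps(0.634-\eps)\ge0.0534>0.0524$.

\step{2} Let $\eps\le0.1$ and $p\tau<1-\eps^2$, that is, $p<1+\eps$. By Lemma \ref{lem:small},
\[
(1-v)^2\le\tfrac5{32}\,\eps\big((1+\eps)^5-1\big)\le\tfrac5{32}\cdot6.11\,\eps^2<\eps^2 .
\]

\step{3} Let $0.1\le\eps\le0.2$ and $p\tau<0.99$. We insert $p\le0.99/(1-\eps)$ and $w=1+\eps$ in \eqref{lin1}. The resulting lower bound for $v$ is concave in $\eps$. It exceeds $0.9006$ at $\eps=0.1$ and $0.8016$ at $\eps=0.2$. So it exceeds $1-\eps$ on the whole interval.

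\step{4} Let $0.2\le\eps\le0.42$. We argue in the same way with \eqref{lin2} and $p\le1/(1-\eps)$. The lower bound exceeds $0.8006$ at $\eps=0.2$ and $0.5816$ at $\eps=0.42$.

\step{5} Let $\eps\ge0.42$, so that $\tau(4-\tau)<2$. Then \eqref{far} gives
\[
v\ge\frac{5\tau}{3+\tau(4-\tau)}>\tau .\qedhere
\]
\end{proof}

\section{The other Riesz exponents}\label{sec:other}

Throughout this section $E\in\M(|B_1|)$ satisfies $1<w<2$, and $s=3-\alpha$. By Proposition \ref{prop:coul} and \eqref{DD},
\begin{equation}\label{D1}
\D(1)<\tfrac65\eps .
\end{equation}
Note also that $s/m(s)$ is log-concave on $(0,3)$.

\subsection{Weakly singular kernels}

\begin{proposition}\label{prop:weak}
If $2<\alpha<3$, then $v_\alpha>\tau$.
\end{proposition}

\begin{proof}
Here $0<s<1$. At $s=1$ the function $s/m(s)$ equals $\frac56$ and has logarithmic derivative $\log2-\frac1{30}>\log1.93$. Hence $s/m(s)\le\frac56\cdot1.93^{\,s-1}$. By \eqref{DD}, \eqref{D1} and the log-convexity of $\D$, the claim follows if
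\begin{equation}\label{s0}
\D(s_0)\le\tfrac65\cdot1.93^{\,1-s_0}\,\eps\qquad\text{for some }s_0\le0 .
\end{equation}
We apply Lemma \ref{lem:hull}, where $R^2\le\frac{1+\eps}{1-\eps}$ by \eqref{pbound}.

For $\eps\le\frac13$ take $s_0=-2$. By convexity in $\eps$,
\[
\D(-2)\le\tfrac35\Big(\big(\tfrac{1+\eps}{1-\eps}\big)^{5/2}-1\Big)\le\tfrac95\big(2^{5/2}-1\big)\eps<8.4\,\eps .
\]
This gives \eqref{s0}, since $\frac65\cdot1.93^3>8.6$.

For $\frac13\le\eps\le\frac45$ take $s_0=0$. Then
\[
\D(0)\le\tfrac12\log\tfrac{1+\eps}{1-\eps}+\tfrac74-2\log2 .
\]
The right-hand side is convex in $\eps$. It is below $0.72$ at $\eps=\frac13$ and below $1.47$ at $\eps=\frac45$. So it is at most $2.3\,\eps$, and \eqref{s0} holds again.

For $\eps\ge\frac45$ we argue directly. Jensen's inequality gives $\av{r^{-s}}\ge(eR/2)^{-s}$, and $m(s)\le(\frac65)^s$. Since $R\ge1$ and $R\tau\le\sqrt{1-\eps^2}\le\frac35$,
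\[
v_\alpha\ge\Big(\frac5{3eR}\Big)^s\ge\frac5{3eR}\ge\frac{25}{9e}\,\tau>\tau .\qedhere
\]
\end{proof}

\subsection{Strongly singular kernels}

\begin{proposition}\label{prop:strong}
If $0<\alpha\le1$, then $v_\alpha>\tau$.
\end{proposition}

\begin{proof}
Here $2\le s<3$.

\step{1} Let $\tau\ge0.65$, and define $b$ by $b^3=\frac{32}5\tau$. We use
\[
\rho^{-s-1}\le\big(\rho^{-s-1}-b^{1-s}\rho^{-2}\big)_++b^{1-s}\rho^{-2}.
\]
By \eqref{D}, \eqref{pbound} and \eqref{D1},
\[
\D(s)\le\frac{9\eps}{16\tau}\Big(\frac1{4-s}-\frac13\Big)b^{4-s}+\frac65\eps\,b^{1-s}=\frac{9\eps\,b^{4-s}}{16\tau(4-s)} .
\]
Therefore
\[
\frac{1-v_\alpha}\eps\le\frac{s(3-s)(6-s)}{8\tau}\Big(\frac{4\tau}5\Big)^{\frac{4-s}3}.
\]
The right-hand side decreases on $[2,3)$, since its logarithmic derivative is at most $-\frac34+\frac13\log2$. At $s=2$ it equals $(0.64/\tau)^{1/3}<1$.

\step{2} Let $\tau\le0.65$. We claim that
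\begin{equation}\label{C}
\av{1/r}-\tfrac89\tau^2>\tfrac12\sqrt\tau .
\end{equation}
For $\tau\le0.3$ this follows from $\av{1/r}\ge0.87\sqrt\tau$, see \eqref{far}. For $0.3\le\tau\le0.65$ we use $\av{1/r}>\frac65\tau$. The function $\frac65\sqrt\tau-\frac89\tau^{3/2}$ is concave, and it exceeds $\frac12$ at both endpoints, where its values are $0.511\ldots$ and $0.501\ldots$

By \eqref{g} and \eqref{pbound}, the law of the distance $r$ is the sum of the measure $3r^2(1-\frac{3r}{4\tau})_+\,dr$ and a positive measure of mass at most one. The first measure contributes $3(4\tau/3)^\alpha/(\alpha(\alpha+1))$ to $\av{r^{-s}}$ and $\frac89\tau^2$ to $\av{1/r}$. By \eqref{C} and Jensen's inequality, the second contributes more than $(\sqrt\tau/2)^s$ to $\av{r^{-s}}$. Dividing by $\tau\,m(s)$ we get
\[
\frac{v_\alpha}\tau>\Big(1+\frac\alpha3\Big)\Big(\frac23\Big)^\alpha\tau^{\alpha-1}+\frac{\alpha(\alpha+1)(\alpha+3)}{72}\,\tau^{\frac{1-\alpha}2}.
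\]
Put $\beta=1-\alpha$ and $\ell=\log(1/\tau)>0.4$. The function $(1+\frac\alpha3)(\frac23)^\alpha$ is decreasing, so the first term is at least $\frac89(1+\beta\ell)$. The second term equals
\[
\tfrac19(1-\beta)\big(1-\tfrac\beta2\big)\big(1-\tfrac\beta4\big)e^{-\beta\ell/2}\ge\tfrac19\big(1-\tfrac74\beta-\tfrac12\beta\ell\big).
\]
The sum is at least $1+\frac\beta{36}(30\ell-7)\ge1$.
\end{proof}

\subsection{The intermediate range}

\begin{proposition}\label{prop:mid}
If $1<\alpha<2$, then $1-v_\alpha<\frac76\eps$ and $v_\alpha>\frac13\tau$.
\end{proposition}

\begin{proof}
Here $1<s<2$. Proposition \ref{prop:strong} gives $\D(2)<\frac98\eps$. By \eqref{D1} and the log-convexity of $\D$,
\[
1-v_\alpha<f(s)\,\eps,\qquad f(s)=\frac s{m(s)}\Big(\frac65\Big)^{2-s}\Big(\frac98\Big)^{s-1}.
\]
The function $\log f$ is concave, with $f(\frac32)<1.156$ and $|(\log f)'(\frac32)|<0.007$. Hence $f<\frac76$ on $[1,2]$.

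For the second claim, Jensen's inequality and \eqref{far} give $\av{r^{-s}}\ge(0.87\sqrt\tau)^s\ge0.87^2\,\tau$. Since $m(s)\le\frac94$, we obtain $v_\alpha\geq0.336\,\tau$.
\end{proof}

\section{Minimality of the ball and non-existence}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
If $w\ge2$, then $w+v_\alpha>2$ because $v_\alpha>0$. If $1<w<2$, then $w+v_\alpha>2$ by Propositions \ref{prop:coul}, \ref{prop:weak} and \ref{prop:strong}. If $w=1$, then $E$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rest}]
Put $q=Q/Q_\alpha$. Then $\F_Q(E)=4\pi(w+qv_\alpha)$, and balls have energy $4\pi(1+q)$. Spherical shells of volume $|B_1|$ and diverging radius show that the infimum in \eqref{problem} is at most $8\pi$ for every $Q$, see \cite[Proposition 4.1]{GNR}.

Let $\alpha\in(0,1]\cup[2,3)$. If $q\le1$ and $E$ is not a ball, Theorem \ref{thm:ineq} gives
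\[
w+qv_\alpha=(1-q)w+q(w+v_\alpha)>1+q .
\]
If $q>1$, then every $E$ satisfies $w+qv_\alpha>w+v_\alpha\ge2$. So the infimum is $8\pi$ and is not attained.

Let $\alpha\in(1,2)$. If $q\le\frac67$ and $1<w<2$, Proposition \ref{prop:mid} gives $w+qv_\alpha>1+q$. The same is clear for $w\ge2$. If $q\ge3$, then $w+qv_\alpha>2$ for every $E$. This follows from Proposition \ref{prop:mid} when $1<w<2$, and it is obvious otherwise.
\end{proof}

\begin{remark}
By \cite[Proposition 4.2]{GNR}, the value $8\pi$ can also be approached by sets bounded by topological spheres. Both theorems therefore remain true in that class. By scaling, they hold at volume $V$ with $Q$ replaced by $Q\,(V/|B_1|)^{1+\alpha/3}$.
\end{remark}

\begin{remark}
Below the threshold the ball is stable with an explicit constant. For $\alpha$ as in Theorem \ref{thm:main} and $q<1$, inequalities \eqref{ineq} and \eqref{reverse} give
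\[
\F_Q(E)-\F_Q(B_1)\ge(1-q)\big(W(E)-4\pi\big)\ge4\pi(1-q)\,\frac{P(E)-P(B_1)}{P(E)} .
\]
\end{remark}

\begin{remark}
Let $\alpha=2$ and $t_*=(2^{1/3}-1)/(1-2^{-2/3})$. By \cite[Theorem 1.1]{CG} we have $p+t_*v_2\ge1+t_*$. Adding $\lambda$ times this inequality to \eqref{ineq} shows that balls are the only minimizers of the full functional $\lambda P+W+QV_2$ whenever $Q/Q_2\le1+t_*\lambda$. Two distant equal balls show that balls are not minimizers if $Q/Q_2>2.71+t_*\lambda$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} V.~Agostiniani and L.~Mazzieri, Monotonicity formulas in potential theory, \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{An} C.~A.~Antonini, Smooth approximation of Lipschitz domains, weak curvatures and isocapacitary estimates, \emph{Calc. Var. Partial Differential Equations} 63 (2024).
\bibitem{BT} A.~Baernstein II and B.~A.~Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976).
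\bibitem{Bl} S.~Blatt, A reverse isoperimetric inequality and its application to the gradient flow of the Helfrich functional, arXiv:2009.12273.
\bibitem{CG} O.~Chodosh and M.~Gianocca, No compromise in the liquid drop model, arXiv:2608.11517.
\bibitem{DM} C.~De~Lellis and S.~M\"uller, Optimal rigidity estimates for nearly umbilical surfaces, \emph{J. Differential Geom.} 69 (2005).
\bibitem{DL} K.~Deng and S.~Luo, Classification of minimizers for the Riesz liquid drop model in dimension three, arXiv:2612.22534.
\bibitem{FKN} R.~L.~Frank, R.~Killip and P.~T.~Nam, Nonexistence of large nuclei in the liquid drop model, \emph{Lett. Math. Phys.} 106 (2016).
\bibitem{GNR} M.~Goldman, M.~Novaga and M.~R\"oger, Quantitative estimates for bending energies and applications to non-local variational problems, arXiv:1801.01418.
\bibitem{GNRu} M.~Goldman, M.~Novaga and B.~Ruffini, A charged liquid drop model with Willmore energy, arXiv:2409.01045.
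\bibitem{Ha} H.~Hadwiger, Konkave Eik\"orperfunktionale und h\"ohere Tr\"agheitsmomente, \emph{Comment. Math. Helv.} 30 (1956).
\bibitem{KM} H.~Kn\"upfer and C.~B.~Muratov, On an isoperimetric problem with a competing nonlocal term II: the general case, \emph{Comm. Pure Appl. Math.} 67 (2014).
\bibitem{LY} P.~Li and S.-T.~Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982).
\bibitem{Me} M.~S.~Melnikov, Analytic capacity: discrete approach and curvature of measure, \emph{Sb. Math.} 186 (1995).
\bibitem{Mi} T.~Miura, Topping's diameter conjecture for immersed surfaces, arXiv:2611.01589.
\bibitem{Po} G.~P\'olya, Two more inequalities between physical and geometrical quantities, \emph{J. Indian Math. Soc.} 24 (1960).
\bibitem{RS} M.~R\"oger and R.~Sch\"atzle, Control of the isoperimetric deficit by the Willmore deficit, arXiv:1106.6213.
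\bibitem{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Sch} J.~Schygulla, Willmore minimizers with prescribed isoperimetric ratio, \emph{Arch. Ration. Mech. Anal.} 203 (2012).
\bibitem{Si} L.~Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{To} P.~M.~Topping, Sharp diameter estimates via integral geometry, arXiv:2610.34367.
\end{thebibliography}

\end{document}
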